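\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\aut}{\operatorname{Aut}}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\bigskip}

\begin{document}

\title{The number of solutions of the Yang-Baxter equation with a given permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From an involutive non-degenerate solution $(X,r)$ of the Yang-Baxter
equation, Bachiller and Ced\'o obtained one solution on each power
$X^n$, often with the same permutation group. For finite $X$, the
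exact order of growth of the family of all solutions on $X^n$ with
that group and that action is determined. An asymptotic formula is
given for the number of solutions of size $N$ with a fixed permutation
group, together with an upper bound that is uniform in the group and
sharp for large elementary abelian groups. It follows that there are
$2^{N^2/4+O(N^{19/10})}$ involutive non-degenerate solutions of size
$N$. The same method shows that there are $2^{N^2/2+O(N^{19/10})}$
bijective non-degenerate ones. This answers a problem of Vendramin.
\end{abstract}

\section{Introduction}

The Yang-Baxter equation goes back to the work of Yang \cite{Yang} on
a one-dimensional many-body problem and of Baxter \cite{Baxter} on
lattice models. A description of all its linear solutions is out of
reach, and Drinfeld \cite{Dr} proposed to look first at those that
come from maps between sets. A \emph{braided set} is a pair $(X,r)$,
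where $X$ is a non-empty set and
$$r\colon X^2\longrightarrow X^2,\qquad r(x,y)=(\sigma_x(y),\gamma_y(x)),$$
is a bijection such that $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ on
$X^3$. It is non-degenerate if all the maps $\sigma_x$ and $\gamma_y$
are bijective, and involutive if $r^2=\id$. We reserve the word
\emph{solution} for involutive non-degenerate braided sets.

The permutation group of a solution is
$\G(X,r)=\langle\sigma_x:x\in X\rangle\leq\sym_X$, and the groups that
occur in this way for finite $X$ are called IYB groups. Ced\'o,
Jespers and del R\'{\i}o \cite{CJR} divided the study of finite
solutions into two parts: to decide which groups are IYB groups, and
to find the solutions that have a given permutation group. For the
first part see \cite{Ba,MBJ}. We are concerned with the second.

Extending the case $n=2$ treated in \cite{CJR}, Bachiller and Ced\'o
\cite{BC} constructed from any solution $(X,r)$ a solution
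$(X^n,r^{(n)})$ whose permutation group lies in a certain copy
$\psi(\G(X,r))\leq\sym_{X^n}$ of $\G(X,r)$. They showed that it is the
whole copy if some $\sigma_x$ is the identity, or if $X$ is finite and
$n$ is coprime to $|\G(X,r)|$. Later, Bachiller, Ced\'o and Jespers
\cite{BCJ} parametrized all the solutions associated with a given left
brace. This parametrization has recently been used to enumerate
indecomposable solutions with a small brace \cite{DW}. It takes the
brace as input, so it does not tell us how many solutions there are
when the group may grow with the set. The total number of solutions
has been computed for small sizes \cite{ESS,AMV,VBV}, and the
following is \cite[Problem~4.15]{Ve}.
\bigskip

\noindent{\bf Problem.} {\em Find the asymptotic behaviour of the
number $s(N)$ of isomorphism classes of solutions of size $N$, and of
the corresponding number $\tilde s(N)$ for non-degenerate braided
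sets.}
\bigskip

\noindent The lower bound $s(N)\geq2^{N^2/4-O(N\log N)}$ comes from
Blackburn's construction of racks \cite{Bl} and from the relation
between $2$-reductive racks and solutions \cite{JPZ}. For racks, a
matching upper bound is due to Ashford and Riordan \cite{AR}. We know
of no earlier matching upper bound for $s(N)$ or $\tilde s(N)$.

Our purpose is to replace the existence theorem of \cite{BC} by sharp
counts. Write $s_G(N)$ for the number of isomorphism classes of
solutions of size $N$ with permutation group isomorphic to $G$. We
prove the following.
\begin{itemize}
\item[(A)] Let $(X,r)$ be a finite solution with $G=\G(X,r)\neq1$.
For every $n$ there are solutions on $X^n$ with permutation group
exactly $\psi(G)$. Up to isomorphism, their number has order of
magnitude $\rho^n$, for an explicit integer $\rho\geq|X|$. Moreover,
$s_G(N)\sim cN^{d-1}$, with explicit $c>0$ and $d$
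(Theorems~\ref{powers} and~\ref{fixed}).
\item[(B)] Let $G\neq1$ be a finite group, $p$ the least prime divisor
of $|G|$, and $\mu=\min\{\log_p|G|,\,N/(2p-2)\}$. Then
$$s_G(N)\leq p^{\mu(N-(p-1)\mu)}\,2^{O(N^{19/10})},$$
with an absolute implied constant. Up to the last factor, equality
holds for all elementary abelian $p$-groups of rank at most $N/(2p-2)$
(Theorem~\ref{uniform}).
\item[(C)] $s(N)=2^{N^2/4+O(N^{19/10})}$ and
$\tilde s(N)=2^{N^2/2+O(N^{19/10})}$ (Theorem~\ref{total}).
\end{itemize}

Section~\ref{prelim} collects the known facts that we use. In
Section~\ref{fixedsec} we prove (A), by counting within the
parametrization of \cite{BCJ}. Section~\ref{unifsec} contains the main
argument, which gives (B) and (C) and needs no information on the
possible braces. We borrow from \cite{AR} the plan of splitting the
points according to a degree, treating those of high degree by random
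sampling and the others by means of a small set chosen greedily. That
paper relies on the fact that the translations of a rack are
automorphisms, which fails for solutions. Lemmas~\ref{heavy},
\ref{degree} and~\ref{propagation} make up for this, and the final
count is done with orbits on pairs of points.

\section{Preliminaries on braces and cycle sets}\label{prelim}

Braces were introduced by Rump \cite{Ru07}; we follow the conventions
of \cite{CJO}.

\begin{definition}
{\rm A \emph{left brace} is an abelian group $(B,+)$ with a second
group structure $(B,\cdot)$ such that $a(b+c)+a=ab+ac$ for all
$a,b,c\in B$.}
\end{definition}

The maps $\lambda_a(b)=ab-a$ define an action of $(B,\cdot)$ on
$(B,+)$ by automorphisms. Since $ab=a+\lambda_a(b)$ and
$a^{-1}=-\lambda_{a^{-1}}(a)$, a $\lambda$-invariant additive subgroup
of $B$ is again a left brace. The group $\G(X,r)$ of a solution has a
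canonical structure of left brace, and
$\sigma_{g(x)}=\lambda_g(\sigma_x)$ for all $g\in\G(X,r)$ and $x\in X$
(see \cite[Section~2]{BCJ}).

\begin{definition}
{\rm Let $B$ be a left brace. A \emph{$B$-pair} $(Y,h)$ consists of a
set $Y$ with an action of $(B,\cdot)$ and a map $h\colon Y\to B$ such
that $h(gy)=\lambda_g(h(y))$. It is \emph{admissible} if the action is
faithful and $h(Y)$ generates $(B,+)$. An isomorphism of $B$-pairs is
an isomorphism of $B$-sets compatible with the maps to $B$.}
\end{definition}

\begin{proposition}\label{pairs}
Let $B$ be a left brace.
\begin{itemize}
\item[(i)] An admissible $B$-pair $(Y,h)$ defines a solution on $Y$ by
$\sigma_x(y)=h(x)y$, and the action is an isomorphism of left braces
from $B$ onto its permutation group.
\item[(ii)] Every solution $(Y,r)$ arises in this way from the left
brace $\G(Y,r)$, its natural action, and $h(y)=\sigma_y$.
\item[(iii)] Admissible $B$-pairs $(Y,h)$ and $(Y',h')$ define
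isomorphic solutions if and only if there are a brace automorphism
$\alpha$ of $B$ and a bijection $F\colon Y\to Y'$ with
$F(gy)=\alpha(g)F(y)$ and $h'F=\alpha h$.
\end{itemize}
\end{proposition}
\begin{proof}
See \cite[Proposition~2.3 and Theorem~4.1]{BCJ} and their proofs. In
(iii), $F$ is the isomorphism of solutions and $\alpha$ is induced by
conjugation by $F$.
\end{proof}

We also need Rump's description of braided sets as q-cycle sets. In
the involutive case these are the cycle sets of \cite{Ru05}.

\begin{proposition}\label{qcycle}
Let $(X,r)$ be a finite non-degenerate braided set. Put
$x\cdot y=\sigma_x^{-1}(y)$ and $x:y=\gamma_{y\cdot x}(y)$. These
operations determine $r$, the maps $y\mapsto x\cdot y$ and
$y\mapsto x:y$ are bijective, and
\begin{align*}
(x\cdot y)\cdot(x\cdot z)&=(y:x)\cdot(y\cdot z),\\
(x:y):(x:z)&=(y\cdot x):(y:z),\\
(x\cdot y):(x\cdot z)&=(y:x)\cdot(y:z).
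\end{align*}
If $r$ is involutive, then the two operations coincide.
\end{proposition}
\begin{proof}
For the identities see \cite[Proposition~1]{Ru19}, recalled in
\cite[Section~2]{CCS}. The other assertions follow from
$r(y,y\cdot x)=(x,x:y)$, the injectivity of $r$ and the finiteness
of $X$.
\end{proof}

\section{Solutions with a prescribed permutation group}\label{fixedsec}

Let $(X,r)$ be a solution. Consider the bijection of $X^n$, going back
to \cite{ESS},
$$J(x_1,\dots,x_n)=(x_1,\ \sigma_{x_1}(x_2),\ \dots,\
\sigma_{x_1}\cdots\sigma_{x_{n-1}}(x_n)).$$
The recursion in \cite[Lemma~3.3]{BC} says that the monomorphism
$\psi\colon\sym_X\to\sym_{X^n}$ defined there is
$\psi(\tau)=J^{-1}(\tau\times\cdots\times\tau)J$. The result that we
strengthen is then the following
\cite[Theorem~3.4 and Proposition~3.5]{BC}.

\begin{proposition}\label{BCprop}
The permutations
$\sigma_{(x_1,\dots,x_n)}=\psi(\sigma_{x_1}\cdots\sigma_{x_n})$ define
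a solution $(X^n,r^{(n)})$. Its permutation group is contained in
$\psi(\G(X,r))$, with equality if some $\sigma_x$ is the identity, or
if $X$ is finite and $\gcd(n,|\G(X,r)|)=1$.
\end{proposition}

Let $B$ be a finite left brace with multiplicative group $G$. For
$K\leq G$, let $B^K$ be the set of elements fixed by all $\lambda_g$
with $g\in K$, and let $\kappa_B(K)$ be the number of orbits of the
normalizer $N_G(K)$ on $B^K$. A \emph{type} is an orbit
$\omega=[K,b]$ of $G$ on $\{(K,b):K\leq G,\ b\in B^K\}$, for the
action $g(K,b)=(gKg^{-1},\lambda_g(b))$. Its \emph{size} is
$n_\omega=|G:K|$. Thus $\kappa_B(K)$ types lie over the conjugacy
class of $K$. Let $\Omega_B$ be the set of types, let
$d_B=|\Omega_B|$, and let $A_B$ be the group of permutations of
$\Omega_B$ induced by the brace automorphisms of $B$. The next lemma
restates the classification of \cite{BCJ}.

\begin{lemma}\label{types}
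The isomorphism classes of $B$-pairs of size $N$ correspond to the
vectors $(m_\omega)_{\omega\in\Omega_B}$ of non-negative integers with
$\sum n_\omega m_\omega=N$. A vector with $m_{[1,b]}>0$ for all
$b\in B$ is admissible. Two admissible vectors give isomorphic
solutions if and only if they lie in the same orbit of $A_B$.
\end{lemma}
\begin{proof}
A transitive $B$-pair is isomorphic to $G/K$ with
$h(gK)=\lambda_g(b)$, for a unique type $[K,b]$. Let $m_\omega$ count
the orbits of type $\omega$. If all the types $[1,b]$ occur, then the
action is faithful and $h$ is surjective. The last assertion is
Proposition~\ref{pairs}(iii).
\end{proof}

We write $X^K$ for the set of fixed points of $K$, and $f\asymp g$ if
$f/g$ lies between two positive constants for all large $n$.

\begin{theorem}\label{powers}
Let $(X,r)$ be a solution and $G=\G(X,r)$.
\begin{itemize}
\item[(i)] For every $w\in\Z^n$, the permutations
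$$\sigma_{\overline x}=\psi(w_1\sigma_{u_1}+\cdots+w_n\sigma_{u_n}),
\qquad (u_1,\dots,u_n)=J(\overline x),$$
define a solution on $X^n$. For $w=(1,\dots,1)$ it is $r^{(n)}$. If
$\sum w_i=1$, then its permutation group is $\psi(G)$, with no
condition on $n$ or on $(X,r)$.
\item[(ii)] Suppose that $X$ is finite and $G\neq1$. Let $a(n)$ be the
number of isomorphism classes of solutions on $X^n$ with permutation
group $\psi(G)$. Then
$$a(n)\asymp\rho^n,\qquad
\rho=\max_B\prod_{K\in\mathcal K}|X^K|^{\kappa_B(K)-1}\geq|X|.$$
Here $B$ runs over the left braces with multiplicative group $G$, and
$\mathcal K$ is a set of representatives of the conjugacy classes of
pointwise stabilizers in $G$ of non-empty subsets of $X$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $G$ act on $X^n$ through $\psi$, and put
$h(\overline x)=\sum w_i\sigma_{u_i}$, computed in the canonical left
brace. Then
$h(\psi(g)\overline x)=\sum w_i\sigma_{g(u_i)}=\lambda_g(h(\overline x))$.
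So the additive subgroup $B_w$ generated by the image of $h$ is
$\lambda$-invariant, and $(X^n,h)$ is an admissible $B_w$-pair.
Proposition~\ref{pairs}(i) gives a solution with permutation group
$\psi(B_w)$. From $g\sigma_x=g+\sigma_{g(x)}$ we obtain
$\sigma_{x_1}\cdots\sigma_{x_n}=\sigma_{u_1}+\cdots+\sigma_{u_n}$,
which identifies $r^{(n)}$. If $\sum w_i=1$, then
$h(J^{-1}(u,\dots,u))=\sigma_u$ for all $u\in X$, and so $B_w=G$.

(ii) Using $J$, we may replace $\psi$ by the diagonal action. Each
orbit on $X^n$ is then isomorphic to $G/K$ for some $K\in\mathcal K$;
let $m_K$ be the number of such orbits. Every $K\in\mathcal K$ is the
pointwise stabilizer of $X^K$. Hence the tuples with stabilizer $K$
lie in $(X^K)^n$, and they include all the tuples of $(X^K)^n$ in
which every point of $X^K$ appears. Each orbit isomorphic to $G/K$
contains $|N_G(K):K|$ of them. Therefore $m_K\asymp|X^K|^n$. Note that
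$1\in\mathcal K$ and $m_1\to\infty$.

Fix $B$. By Lemma~\ref{types}, the number of isomorphism classes of
$B$-pairs with underlying $G$-set $X^n$ is
$$\prod_{K\in\mathcal K}\binom{m_K+\kappa_B(K)-1}{\kappa_B(K)-1}
\asymp\prod_{K\in\mathcal K}|X^K|^{n(\kappa_B(K)-1)}.$$
If we require all the types $[1,b]$ to occur, then the factor for
$K=1$ becomes $\binom{m_1-1}{\kappa_B(1)-1}$, which has the same order
of magnitude. So the estimate also holds for admissible pairs. At most
$|\aut(G)|$ of these give the same solution up to isomorphism. By
Proposition~\ref{pairs}(ii), every solution counted by $a(n)$ comes
from one of the finitely many $B$. Hence $a(n)\asymp\rho^n$. Finally,
$\kappa_B(1)\geq2$ because $\{0\}$ is an orbit, and thus
$\rho\geq|X|$.
\end{proof}

If only the abstract group is prescribed, then we can also give the
leading constant.

\begin{theorem}\label{fixed}
Let $G\neq1$ be an IYB group. Let $B$ run over the isomorphism classes
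of left braces with multiplicative group isomorphic to $G$, and let
$d=\max_B d_B$. Then, as $N\to\infty$,
$$s_G(N)=\frac{N^{d-1}}{(d-1)!}\sum_{B:\,d_B=d}
\frac{1}{|A_B|\prod_{\omega\in\Omega_B}n_\omega}+O(N^{d-2}),$$
where the implied constant depends on $G$.
\end{theorem}
\begin{proof}
Fix $B$ and note that $d_B\geq3$. The type $[G,0]$ has size $1$.
Omitting its coordinate, we identify the vectors of Lemma~\ref{types}
with the lattice points of the $N$-th dilate of a simplex of dimension
$d_B-1$. Comparison with the volume shows that their number is
$$\frac{N^{d_B-1}}{(d_B-1)!\prod_\omega n_\omega}+O(N^{d_B-2}).$$
Only $O(N^{d_B-2})$ vectors have a zero coordinate or two equal
coordinates. The others are admissible, and $A_B$ permutes them
freely. Divide by $|A_B|$ and sum over $B$.
\end{proof}

For instance, if $G=\Z/(p)$ with $p$ prime, then only the trivial
brace occurs, and $s_G(N)\sim N^{2p-1}/((2p-1)!\,(p-1)p^p)$.

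\section{Bounds uniform in the permutation group}\label{unifsec}

From now on $X=\{1,\dots,N\}$ and $e\in\{1,2\}$. The indices $a,b$ run
over $\{1,\dots,e\}$, and $\bar a=e+1-a$. A \emph{table} is a family
$L=(L_x^a)$ of permutations of $X$, for $x\in X$, such that
\begin{equation}\label{main}
L^b_{L^a_t(x)}\,L^a_t=L^a_{L^{\bar a}_x(t)}\,L^b_x
\qquad\text{for all }t,x\in X\text{ and all }a,b.
\end{equation}
By Proposition~\ref{qcycle}, a non-degenerate braided set on $X$ is
determined by the table with $e=2$ given by $L^1_x(y)=x\cdot y$ and
$L^2_x(y)=x:y$. Indeed, the first two identities there are the cases
$a=b$ of (\ref{main}), and the third gives both cases with $a\neq b$.
A solution is determined by the table with $e=1$ given by
$L^1_x=\sigma_x^{-1}$.

The \emph{row} of a point $x$ is $(L_x^a)_a$, and the \emph{column} of
a point $y$ is $(L^a_x(y))_{x,a}$. Each is a list of at most $2N$
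points. Let $D(y)$ be the set of points that appear in the column of
$y$, and let $\deg y=|D(y)|$. Put
$$M=\lceil N^{1/9}\rceil,$$
and call $y$ \emph{heavy} if $\deg y>M^3$.

In this section all implied constants are absolute, and we may assume
that $N$ is large. A number is \emph{negligible} if it is at most
$\exp(O(N^2M^{-1}\log^2N))$. In particular it is at most
$2^{O(N^{19/10})}$. A product of a bounded number of negligible
factors is negligible, and so is the number of lists of
$O(N^2M^{-1}\log N)$ points.

\begin{lemma}\label{heavy}
As $L$ runs over all tables, the number of possibilities for the set
of heavy points together with their rows is negligible.
\end{lemma}
\begin{proof}
Fix $L$ and a heavy point $x$. There are an index $a$ and at least
$M^3/2$ points $t$ for which the points $L^a_t(x)$ are distinct. For
these $t$, consider the triples
$$(t,u,v)=(t,\ L_t^a(x),\ L_x^{\bar a}(t)).$$
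By (\ref{main}),
\begin{equation}\label{recover}
L^b_x=(L^a_v)^{-1}L^b_uL^a_t\qquad\text{for all }b.
\end{equation}
Since $L_x^{\bar a}$ is injective, any two of the triples differ in
each of the three coordinates. So a point occurs in at most three
triples, and we can choose at least $M^3/18$ triples whose underlying
sets are pairwise disjoint.

Form $W\subseteq X$ by taking each point independently with
probability $\theta=M^{-1}\log N$. The probability that $W$ contains
none of the triples of $x$ is at most
$$(1-\theta^3)^{M^3/18}\leq\exp(-(\log N)^3/18)<\frac1{2N}.$$
Also, $|W|>2\theta N$ has probability at most $1/2$. Hence there is a
set $W$ with $|W|\leq2\theta N$ that contains a triple of every heavy
point. By (\ref{recover}), it is enough to specify $W$, the rows of
its points, the set of heavy points, and one quadruple $(t,u,v,a)$ for
each heavy point. This is a list of length $O(N^2M^{-1}\log N)$.
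\end{proof}

\begin{lemma}\label{degree}
In every table, $\deg t\leq\deg x\cdot\deg L^b_x(t)$ for all $x,t,b$.
\end{lemma}
\begin{proof}
Write (\ref{main}) with an arbitrary point $z$ in place of $t$, and
evaluate it at $t$. This gives $L^a_z(t)=(L^b_u)^{-1}(w)$, where
$u=L^a_z(x)\in D(x)$ and $w\in D(L^b_x(t))$. So each element of $D(t)$
is determined by such a pair $(u,w)$.
\end{proof}

The next lemma is the greedy argument of \cite{AR}, applied to the
diagonal action on $X^2$.

\begin{lemma}\label{greedy}
For every table there is $T\subseteq X$ with $|T|\leq M^2$ and the
following property. If $H=\langle L^a_t:t\in T,\ 1\leq a\leq e\rangle$,
then each $L^b_x$ leaves invariant all but at most $2N^2/M^2$ of the
orbits of $H$ on $X^2$.
\end{lemma}
\begin{proof}
Start with $T=\emptyset$. If the property fails for some $L^b_x$, add
$x$ to $T$. Every orbit that was not invariant under $L_x^b$ is then
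merged with another orbit, so the number of orbits drops by more than
$N^2/M^2$. There are $N^2$ orbits at the start, and thus the process
stops after at most $M^2$ steps.
\end{proof}

Fix such a set $T$ for each table. The \emph{record} of the table
consists of
\begin{itemize}
\item[(R1)] the set of heavy points and their rows;
\item[(R2)] the set $T$, and the rows and columns of its points;
\item[(R3)] the rows of the points of $D(t)$, for each $t\in T$ with
$\deg t\leq M^6$.
\end{itemize}
There are at most $M^8=O(N/M)$ rows in (R3). So, by Lemma~\ref{heavy},
the number of records is negligible. The record determines $H$. This
group need not act by automorphisms of the table, but it does preserve
the set of places where two tables with the same record agree.

\begin{lemma}\label{propagation}
Let $L$ and $\tilde L$ be tables with the same record. If
$L^b_x(y)=\tilde L^b_x(y)$, then
$L^b_{g(x)}(g(y))=\tilde L^b_{g(x)}(g(y))$ for all $g\in H$.
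\end{lemma}
\begin{proof}
Fix $b$ and put $\delta_x=(L^b_x)^{-1}\tilde L^b_x$. It suffices to
prove that
\begin{equation}\label{conj}
\delta_{g(x)}=g\delta_xg^{-1}\qquad\text{for all }x\in X
\end{equation}
when $g=L^a_t=\tilde L^a_t$ with $t\in T$, since these permutations
generate $H$.

Suppose first that $x$ is not heavy. By (R2), the point
$v=L^{\bar a}_x(t)$ is also $\tilde L^{\bar a}_x(t)$. We claim that
the row of $v$ is part of the record. If $\deg t\leq M^6$, it is in
(R3). Otherwise Lemma~\ref{degree} gives
$\deg v\geq\deg t/\deg x>M^3$, and it is in (R1). Thus
$L^a_v=\tilde L^a_v$, and (\ref{main}) yields
$$L^b_{g(x)}=L^a_vL^b_xg^{-1},\qquad
\tilde L^b_{g(x)}=L^a_v\tilde L^b_xg^{-1}.$$
This proves (\ref{conj}) for $x$.

Now suppose that $x$ is heavy, so that $\delta_x=\id$ by (R1). As $g$
has finite order, there is a least $j\geq1$ such that $g^j(x)$ is
heavy. The first case, applied to $g(x),\dots,g^{j-1}(x)$, gives
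$\id=\delta_{g^j(x)}=g^{j-1}\delta_{g(x)}g^{1-j}$. Hence
$\delta_{g(x)}=\id$, and (\ref{conj}) holds again.
\end{proof}

We write $H_x$ for the stabilizer of $x$ in $H$, and $H_xy$ for the
orbit of $y$ under $H_x$. The following proposition is the key step.

\begin{proposition}\label{classes}
The tables on $X$ can be partitioned into a negligible number of
classes, each with a group $H\leq\sym_X$ and a set $R$ of
representatives of the orbits of $H$ on $X$, such that:
\begin{itemize}
\item[(i)] for each table $L$ in the class, $H$ is contained in the
group generated by the $L^a_x$;
\item[(ii)] two tables in the class with the same row at a point $x$
have the same row at every point of $Hx$;
\item[(iii)] for each $x\in R$ and each $b$, the permutation $L^b_x$
takes at most $P_x=\prod_O|O|$ values on the class, where $O$ runs
over the orbits of $H_x$ on $X$.
\end{itemize}
\end{proposition}
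\begin{proof}
Fix a table $L$. Let $H$ be the group given by its record, and let $R$
consist of the least element of each orbit of $H$. For each $y\in X$,
arrange the points $z\in R$ by increasing value of $|H_zy|$, breaking
ties by the natural order. Call this the \emph{list of $y$}.

Form $Z\subseteq R$ by taking each point independently with
probability $\eta=M/N$. Independently of $Z$, choose a linear order
$\prec$ on $X$ uniformly at random. If $Z\neq\emptyset$, let $z(y)$ be
the first element of $Z$ in the list of $y$. A \emph{position} is a
pair $(x,y)\in R\times X$ such that $y$ is the $\prec$-least element
of $H_xy$. A position is \emph{good} if
\begin{itemize}
\item[(a)] some element of $Z$ equals or precedes $x$ in the list of
$y$, and
\item[(b)] the $H$-orbit of $(z(y),y)$ is invariant under $L^b_x$ for
all $b$.
\end{itemize}
Otherwise it is \emph{bad}. Note that (a) implies
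\begin{equation}\label{compare}
|H_{z(y)}y|\leq|H_xy|.
\end{equation}

We estimate the expected number of bad positions. If $x$ is the $j$-th
point in the list of $y$, then (a) fails with probability
$(1-\eta)^j$. Summing over $j$ and $y$, we see that the expected
number of positions where (a) fails is at most $N/\eta=N^2/M$.

To a position $(x,y)$ that satisfies (a) but not (b), assign the pair
$(x,Q)$, where $Q$ is the $H$-orbit of $(z(y),y)$. Then $Q$ is not
invariant under some $L^b_x$. By Lemma~\ref{greedy}, there are at most
$4N^3/M^2$ pairs $(x,Q)$ with this last property, and they do not
depend on $Z$ or $\prec$. Fix one of them. Let $z\in R$ represent the
projection of $Q$ on the first coordinate, and let
$O=\{y:(z,y)\in Q\}$, which is an orbit of $H_z$. Condition on $Z$. If
$z\notin Z$, then no position is assigned to $(x,Q)$. If $z\in Z$,
then a position $(x,y)$ assigned to $(x,Q)$ has $y\in O$ and, by
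(\ref{compare}), $|H_xy|\geq|O|$. For any such $y$, the pair $(x,y)$
is a position with probability $1/|H_xy|\leq1/|O|$. So the conditional
expectation of the number of positions assigned to $(x,Q)$ is at most
$1$, and the unconditional one is at most $\eta$. The sum over all
$(x,Q)$ is at most $4N^2/M$.

Thus the expected number of bad positions is at most $5N^2/M$, and the
expected size of $Z$ is at most $M$. By Markov's inequality, we can
fix $Z$ and $\prec$, depending on $L$, with $|Z|\leq3M$ and at most
$15N^2/M$ bad positions. We add to the record of $L$
\begin{itemize}
\item[(R4)] the order $\prec$, the set $Z$ and the columns of its
points;
\item[(R5)] the bad positions $(x,y)$ and the values $L^b_x(y)$ at
them.
\end{itemize}
Put two tables in the same class if they have the same data
(R1)--(R5). The new data form a list of length $O(N^2/M)$, so the
number of classes is negligible. Property (i) is clear, and (ii)
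follows from Lemma~\ref{propagation}.

To prove (iii), fix a class, $x\in R$ and $b$. The positions, their
being good or bad, and the points $z(y)$ depend only on the class.
There is one position $(x,y)$ for each orbit of $H_x$. By
Lemma~\ref{propagation} with $g\in H_x$, the values $L^b_x(y)$ at
these positions determine $L^b_x$ within the class. At a bad position
the value is given by (R5). At a good position, put $z=z(y)$. By (b),
the pair $(L^b_x(z),L^b_x(y))$ lies in the $H$-orbit of $(z,y)$, and
its first coordinate is given by (R4). That orbit has exactly $|H_zy|$
elements with this first coordinate. By (\ref{compare}), there are at
most $|H_xy|$ possibilities for $L^b_x(y)$, and (iii) follows.
\end{proof}

We shall use (iii) in the following form. Let $k=|R|$, and let $p$ be
a prime such that $|H|$ has no prime divisor less than $p$; one can
always take $p=2$. An orbit $O$ of $H_x$ has $|O|=1$ or $|O|\geq p$.
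Since $(\log u)/(u-1)$ decreases for $u>1$, in both cases
$|O|\leq p^{(|O|-1)/(p-1)}$. The group $H_x$ has at least $k$ orbits,
so $\sum_O(|O|-1)\leq N-k$. Hence
\begin{equation}\label{rowbound}
P_x\leq p^{(N-k)/(p-1)}.
\end{equation}

We can now prove the main results. Statement (B) of the introduction
follows from the next theorem with $\ell=\log_p|G|$. The solutions
used in part (ii) are those of \cite{JPZ}; compare \cite{Bl}.

\begin{theorem}\label{uniform}
Let $p$ be a prime, let $\ell>0$ be a real number, and put
$\mu=\min\{\ell,\,N/(2p-2)\}$.
\begin{itemize}
\item[(i)] The number of solutions on $\{1,\dots,N\}$ whose
permutation group has order at most $p^\ell$, with no prime divisor
less than $p$, is at most
$$p^{\mu(N-(p-1)\mu)}\,2^{CN^{19/10}},$$
where $C$ is an absolute constant.
\item[(ii)] If $\ell$ is an integer with $\ell\leq N/(2p-2)$ and
$G=(\Z/(p))^\ell$, then
$$s_G(N)\geq\frac{p^{\ell(N-(p-1)\ell)}}{4\,N!}.$$
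\end{itemize}
\end{theorem}
\begin{proof}
Put $f(u)=u(N-(p-1)u)$. This function increases up to $u=N/(2p-2)$,
where it attains its maximum.

(i) Take $e=1$ and write $L_x=L_x^1$. Fix a class of
Proposition~\ref{classes} that contains one of the solutions to be
counted. It is enough to show that it contains at most
$2^Np^{f(\mu)}$ of them. Let $R=\{x_1,\dots,x_k\}$ and
$m=(N-k)/(p-1)$. By Proposition~\ref{classes}(i), inequality
(\ref{rowbound}) applies, so each $L_{x_i}$ takes at most $p^m$
values. By Proposition~\ref{classes}(ii), the class has at most
$p^{km}=p^{f(m)}$ elements. This suffices if $m\leq\mu$ or if
$\mu=N/(2p-2)$.

In the remaining case $\mu=\ell<m$. For a solution to be counted, let
$G_i$ be the group generated by the $L_x$ with
$x\in Hx_1\cup\dots\cup Hx_i$. Put $G_0=1$ and
$I=\{i:G_i\neq G_{i-1}\}$. Every proper step of this chain has index
at least $p$, so $|I|\leq\ell$. There are at most $2^N$ possibilities
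for $I$. Fix one, and choose $L_{x_1},\dots,L_{x_k}$ in turn. For
$i\in I$ there are at most $p^m$ choices. For $i\notin I$, the
permutation $L_{x_i}$ belongs to $G_{i-1}$. This group has order at
most $p^\ell$, and it is determined by the previous choices, by
Proposition~\ref{classes}(ii). So we obtain at most $p^E$ solutions,
where
\begin{align*}
E=k\ell+|I|(m-\ell)&\leq\ell(k+m-\ell)\\
&=\ell(N-(p-2)m-\ell)\leq f(\ell).
\end{align*}

(ii) Note that $p\ell\leq N$. Let $Y$ be the $G$-set formed by $\ell$
copies of $\Z/(p)$, the $i$-th being translated by the $i$-th
coordinate, and $N-p\ell$ fixed points. It is faithful and has
$k=N-(p-1)\ell\geq\ell$ orbits. Regard $G$ as a trivial brace, that
is, one whose two operations coincide. Then any map $h\colon Y\to G$
that is constant on orbits and whose image generates $G$ gives an
admissible pair. The number of such maps is
$$\prod_{i=0}^{\ell-1}(p^k-p^i)\geq
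p^{k\ell}\prod_{j\geq1}(1-2^{-j})\geq p^{f(\ell)}/4.$$
Different maps give different solutions on $Y$, and an isomorphism
class contains at most $N!$ of them.
\end{proof}

\begin{theorem}\label{total}
We have
$$s(N)=2^{N^2/4+O(N^{19/10})}\qquad\text{and}\qquad
\tilde s(N)=2^{N^2/2+O(N^{19/10})}.$$
The number of isomorphism classes of solutions of size $N$ with
permutation group of odd order is $3^{N^2/8+O(N^{19/10})}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{classes} and (\ref{rowbound}) with $p=2$, every
class has at most $2^{ek(N-k)}\leq2^{eN^2/4}$ tables. The cases $e=1$
and $e=2$ give the upper bounds for $s(N)$ and $\tilde s(N)$. The
lower bound for $s(N)$ is Theorem~\ref{uniform}(ii) with $p=2$ and
$\ell=\lfloor N/2\rfloor$.

For $\tilde s(N)$ we use $2$-reductive braided sets, as in \cite{JP}.
Take $G$ and $Y$ as in the last proof, with $p=2$ and
$\ell=\lfloor N/2\rfloor$. For any two maps $h,h'\colon Y\to G$ that
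are constant on orbits, put $r(x,y)=(h(x)y,\,h'(y)x)$. This map is
non-degenerate. It is bijective, because the orbits of $x$ and $y$ can
be read from $r(x,y)$. Both $r_{12}r_{23}r_{12}$ and
$r_{23}r_{12}r_{23}$ send $(x,y,z)$ to
$$(h(x)h(y)z,\ h(x)h'(z)y,\ h'(y)h'(z)x).$$
Different pairs $(h,h')$ give different maps $r$, so
$\tilde s(N)\geq2^{2\ell(N-\ell)}/N!$, as required.

The last assertion follows from Theorem~\ref{uniform} with $p=3$,
taking $\ell=N^2$ in (i) and $\ell=\lfloor N/4\rfloor$ in (ii).
\end{proof}

\begin{remark}
{\rm Since $3^{1/8}<2^{1/4}$, almost all isomorphism classes of
solutions of size $N$ have a permutation group of even order. By
Theorem~\ref{uniform}(i) with $p=2$ and $\ell=N/2-N^{24/25}$, this
order is almost always greater than $2^{N/2-N^{24/25}}$. Also, racks
are the tables with $e=2$ and all $L_x^1=\id$. So
Proposition~\ref{classes} recovers the bound $2^{N^2/4+o(N^2)}$ of
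\cite{AR}, with $o(N^2)$ replaced by $O(N^{19/10})$.}
\end{remark}

\begin{remark}
{\rm We do not claim that the exponent $19/10$ is optimal. If $G$
grows with $N$ but $\log|G|=O(N^{9/10})$, then Theorem~\ref{uniform}
gives only $s_G(N)\leq2^{O(N^{19/10})}$, and we have not determined
the order of $\log s_G(N)$ in this range.}
\end{remark}

\end{document}
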